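\documentclass{article}
\usepackage{amsmath,amssymb}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\V{{\mathbb V}}
\def\N{{\cal N}}
\def\A{{\cal A}}
\def\G{{\cal G}}
\def\Ha{{\cal H}}
\def\Se{{\cal S}}
\def\CC{{\cal C}}
\def\MN{{{\cal M}_{\cal N}}}
\def\MB{{\bar{\cal M}_{\cal N}}}
\def\ag{{\mathfrak g}}
\def\az{{\mathfrak z}}
\def\tg{{\tilde{\mathfrak g}}}
\def\db{{\bar\partial}}
\def\hol{{\rm hol}}
\def\End{{\rm End}}
\def\re{{\rm Re}\,}
\def\K{K\"{a}hler\ }
\def\proof{{\noindent{\it Proof.\ \ }}}
\def\done{\ $\bigcirc$\medskip}
\newtheorem{Th}{THEOREM}[section]
\newtheorem{prop}[Th]{PROPOSITION}
\newtheorem{lem}[Th]{LEMMA}
\newtheorem{cor}[Th]{COROLLARY}
\numberwithin{equation}{section}

\title{Moduli of flat unitary bundles on open K\"{a}hler manifolds are K\"{a}hler spaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
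Let $U$ be the complement of a divisor in the smooth locus of a normal compact \K space, and let $G$ be a compact Lie group. We show that the moduli space of flat $G$-bundles on $U$ with prescribed monodromy around the divisor is a compact \K space, reducible and obstructed bundles included. Its \K form extends the $2$-form of Brylinski and Foth. This proves their conjecture and removes the smoothness assumptions from their theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a connected normal compact complex space of dimension $n$ with a \K form $\lambda$. Let $D=\cup_{j=1}^rD_j$ be a divisor with arbitrary singularities, and put $U=X_{\rm reg}\setminus D$. Fix a compact Lie group $G$, an invariant inner product $B$ on its Lie algebra $\ag$, and conjugacy classes $\N=(\CC_1,\dots,\CC_r)$ in $G$. We study the space $\MB$ of conjugacy classes of representations $\rho:\pi_1(U)\to G$ which send a small loop $\gamma_j$ around $D_j$ into $\CC_j$. If $\tg$ is the adjoint local system of $\rho$, the infinitesimal deformations of $\rho$ form the group
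$$H^1_{par}={\rm Ker}\Big(H^1(U,\tg)\to\prod_jH^1(\langle\gamma_j\rangle,\ag)\Big).$$
This group is identified with a complex vector space $\Ha$ of harmonic $(0,1)$-forms (Section 3). Evaluating
$$F(x,y)=\int_UB(x\wedge y)\wedge\lambda^{n-1}$$
on harmonic representatives gives a $2$-form on it.

Brylinski and Foth \cite{BF} introduced $F$ for smooth $X$ and normal crossing $D$, where $H^1_{par}=IH^1(X,\tg)$. They take $G=U(N)$, restrict to the irreducible locus $\MN$, and assume that a relative group $H^2$ vanishes, so that $\MN$ is a manifold. They prove that $F$ is symplectic, and that it is \K if $X$ is projective. In \cite[Section 8]{BF} they conjecture that projectivity is not needed. Their argument passes to a curve in $X$, and a \K manifold may contain no curves.

We prove the conjecture, and we remove the other assumptions as well. A {\it \K structure} on a reduced complex space is a system of continuous strictly plurisubharmonic local potentials whose differences are locally real parts of holomorphic functions.

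\begin{Th}\label{main}
Let $X$, $D$, $G$ and $\N$ be as above.

(a) The space $\MB$ is in a natural way a reduced compact complex space. Its germ at $[\rho]$ is the germ at the vertex of $Q/\!/Z^c$, where $Q=\{a\in\Ha:[a,a]=0\}$ and $Z^c$ is the complexified centralizer of $\rho$.

(b) It has a \K structure with H\"older continuous potentials. The representations whose centralizer lies in a given conjugacy class form a locally closed complex subspace. On this subspace the potentials are real-analytic, the tangent spaces are complex subspaces of $H^1_{par}$, and the \K form is $F$.

(c) The class of this \K structure contains a smooth \K metric.
\end{Th}

\begin{cor}\label{conj}
In the setting of \cite{BF}, the form $F$ on $\MN$ is \K for every compact \K manifold $X$.
\end{cor}

The potentials in (b) are in general not differentiable; see the end of Section 7. We also prove

\begin{Th}\label{proj}
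If $X$ is projective, then $\MB$ is a projective variety, possibly reducible.
\end{Th}

After resolving singularities we give $U$ a cone metric of very small angle. For this metric the harmonic forms are bounded, and the Green operator of $\tg$ sends bounded sections to sections with bounded gradient. This holds whether or not the monodromy has finite order, and it lets us do gauge theory in spaces of bounded forms. The Kuranishi space is then exactly the cone $Q$. An explicit holomorphic cocycle on the complex gauge group produces the potentials and compares them on different charts.

Several cases of Theorem \ref{main} were known. For curves see Atiyah-Bott \cite{AB}, Mehta-Seshadri \cite{MS} and Biquard \cite{Bi1}. For smooth $X$, empty $D$ and $G=U(N)$ it is essentially contained in the work of Buchdahl-Schumacher \cite{BS} on polystable bundles, which is the closest precedent for our treatment of reducible points. Representation varieties were shown to be quadratic by Goldman-Millson \cite{GM} in the compact case and by Foth \cite{Fo} in the open unitary case. Biquard \cite{Bi2} developed the theory for a smooth divisor. The parabolic Kobayashi-Hitchin correspondence on \K manifolds \cite{Li,JL} describes the points of $\MB$ in holomorphic terms; we do not use it.

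Among the ideas we borrow, cone metrics of small angle come from Kronheimer-Mrowka \cite{KM}, and our potential is a form of Donaldson's functional \cite{Do}. The reduction of a moment map to a finite-dimensional slice follows \cite{Sz,DNa,BS}. We do not treat non-reduced structures or non-compact groups.

\section{Description of the moduli space}

Fix an embedding $G\subset U(N)$ and let $G^c\subset GL(N,\C)$ be the complexification. We write $x^*$ for the adjoint of $x$ and extend $B$ complex-bilinearly, so that $-B(x,y^*)$ is a Hermitian product on $\ag^c$. The representations with $\rho(\gamma_j)\in\CC_j$ form a compact semialgebraic set $R$. Hence $\MB=R/G$ is compact and Hausdorff.

\begin{lem}\label{rich}
An orbit of $U(N)$, acting on $U(N)^k$ by simultaneous conjugation, meets $G^k$ in finitely many $G$-orbits.
\end{lem}
\proof We use Richardson's argument \cite{Ri}. At a point $t\in G^k$ the tangent space to the orbit consists of the vectors $({\rm Ad}(t_j^{-1})x-x)_j$ with $x\in{\mathfrak u}(N)$. Since $\ag$ has a $G$-invariant complement in ${\mathfrak u}(N)$, such a vector lies in $\ag^k$ only if it comes from some $x\in\ag$. So $G\cdot t$ is open in the intersection, and the intersection is compact.\done

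Choose a projective resolution $\hat X\to X$, an isomorphism over $U$, such that $\hat D=\hat X\setminus U$ has simple normal crossings. The manifold $\hat X$ has a \K form $\omega_0$. The components $\hat D_j$ with $j\le r$ are the strict transforms of the $D_j$. The other components have images of dimension at most $n-2$. We show that the monodromy around the latter cannot move.

\begin{lem}\label{res}
If $\eta\in H^1(U,\tg)$ restricts to zero on $\gamma_j$ for $j\le r$, then it restricts to zero on the loop $\gamma_j$ around every component of $\hat D$.
\end{lem}
\proof In a polydisc where $\hat D=\{z_1\cdots z_k=0\}$, the non-trivial characters of $\Z^k$ have no cohomology. So there $\eta=\sum\xi_j[d\arg z_j/2\pi]$ with uniquely determined parallel sections $\xi_j$. These residues glue to a parallel section $\xi_j$ on $T_j\cap U$, where $T_j$ is a neighbourhood of $\hat D_j$. We must show that the exceptional divisor $E=\sum|\xi_j|\hat D_j$ is zero.

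Suppose it is not. Let $k\le n-2$ be the largest dimension of the image of a component of $E$, and put $\Xi=\lambda^k\wedge\omega_0^{n-2-k}$. The divisor of residues of the real class $B(\xi_j,\eta)\in H^1(T_j\cap U,\R)$ has zero class in $H^2(T_j,\R)$. Restricting to $\hat D_j$ and integrating against $\Xi$ gives
$$|\xi_j|^2\,\hat D_j^2\cdot\Xi+\sum_{l\ne j}\int_{\hat D_j\cap\hat D_l}B(\xi_j,\xi_l)\,\Xi=0 .$$
Now $\Xi$ is semipositive and $B(\xi_j,\xi_l)\le|\xi_j||\xi_l|$. Summing over $j$, we get $E^2\cdot\Xi\ge0$.

For a product $\Xi'$ of $n-2$ \K classes, the form $x\cdot y\cdot\Xi'$ on $H^{1,1}(\hat X,\R)$ has exactly one positive eigenvalue \cite{DN}. By passing to the limit, $x\cdot y\cdot\Xi$ has at most one. Since $\lambda^2\cdot\Xi>0$, this form is negative semidefinite on the orthogonal complement of $\lambda$. That complement contains $E$, by the choice of $k$. Hence $E$ lies in the radical. But $E\cdot\omega_0\cdot\Xi>0$, again by the choice of $k$.\done

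The set $R$ has finitely many components, each connected by piecewise smooth paths. Apply Lemma \ref{res} to the velocity of such a path. It shows that the traces of all powers of every $\rho(\gamma_j)$ are constant along the path. By Lemma \ref{rich} the $G$-conjugacy class of $\rho(\gamma_j)$ is then constant on each component. Thus $\MB$ is a finite disjoint union of moduli spaces for the pair $(\hat X,\hat D)$, and the groups $H^1_{par}$ for the two pairs agree.

So {\it from now on $X$ is a compact manifold with \K form $\omega_0$, the divisor $D$ has simple normal crossings, and $\lambda$ is a smooth closed semipositive $(1,1)$-form which is positive on $U$.}

\section{Cone metrics and harmonic forms}

Choose $\alpha_0\in(0,1/2]$ with the following property. Every eigenvalue other than $1$ of an element of some $\CC_j$, acting on $\End(\C^N)$ by conjugation, is $e^{2\pi i\alpha}$ with $\alpha_0\le|\alpha|\le1/2$. Take an integer $m$ with $m\alpha_0\ge M$. Here $M\ge1$ depends only on $n$ and is fixed in the proof of Proposition \ref{green}. Let $t_j$ be a section of ${\cal O}(D_j)$ defining $D_j$, fix smooth Hermitian norms, and put
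$$\omega=\omega_0+\varepsilon\, i\partial\db\sum_j|t_j|^{2/m}.$$
In coordinates where $D=\{z_1\cdots z_k=0\}$, set $z_j=w_j^m$ for $j\le k$ and $z_j=w_j$ for $j>k$. For small $\varepsilon$ the form $\omega$ is smooth and \K in these {\it charts} $w$. At $w=0$ it is invariant under the deck group, so we can arrange that it is Euclidean there. We shrink the charts so that $\omega$ is within a factor $2$ of the Euclidean metric.

Norms, adjoints and the contraction $\Lambda$ refer to $\omega$. The curvature of $\omega$ and the form $\lambda$ are bounded. The diameter of $U$ is finite, and each $\gamma_j$ is freely homotopic to arbitrarily short loops. Since $D$ has real codimension $2$, there are cut-off functions $\chi_\nu\in C_c^\infty(U)$ with values in $[0,1]$ which tend to $1$ and satisfy $\|d\chi_\nu\|_2\to0$. Hence Stokes' formula $\int_Ud\beta=0$ holds when $\beta\in L^2$ and $d\beta\in L^1$. This justifies all integrations by parts below.

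Fix $\rho\in R$. Let $\V$ be $\tg^c$ or the local system $\End$ with fibre $\End(\C^N)$. We write $\nabla$ for the covariant derivative and $d=\partial+\db$ for the twisted exterior derivative. On sections, $\Delta=\nabla^*\nabla=2\db^*\db$. In a chart, $\V$ is an orthogonal sum of flat line bundles. Write a section of one of them in a multivalued flat frame. Its Fourier frequencies in $\arg w_j$, for $j\le k$, lie in a set $m(\alpha+\Z)$. Hence
\begin{equation}\label{freq}
\mbox{each frequency is $0$ or has modulus at least $M$,}
\end{equation}
and $0$ occurs only when the monodromy around $z_j=0$ is trivial.

Let $L^2_1$ be the completion of the compactly supported smooth sections, or forms, in the norm $\|u\|_2+\|\nabla u\|_2$. By the inequalities of Kato and Sobolev it embeds in $L^q$ for some $q>2$. Together with Rellich's lemma on compact subsets of $U$, this shows that $L^2_1\to L^2$ is compact. Therefore
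\begin{equation}\label{poinc}
\|u\|_2^2\le C\|\nabla u\|_2^2=2C\|\db u\|_2^2
\end{equation}
for sections $u\in L^2_1$ orthogonal to the parallel sections. A subscript $\perp$ will denote this orthogonality. We use the Banach spaces
\begin{align*}
\Se(\V)&=\{\mbox{sections }u:\ u,\ \nabla u,\ \Delta u\in L^\infty\},\\
\A(\V)&=\{(0,1)\mbox{-forms }a:\ a,\ \db a,\ \db^*a\in L^\infty\},
\end{align*}
where derivatives are taken as distributions on $U$. Their elements lie respectively in $W^{2,q}_{loc}(U)$ and $W^{1,q}_{loc}(U)$ for all finite $q$. We write $\Se$ and $\A$ when $\V=\tg^c$.

\begin{prop}\label{green}
The operator $\Delta:\Se_\perp\to L^\infty_\perp$ is an isomorphism.
\end{prop}
\proof Injectivity follows by integration by parts. Let $f\in L^\infty_\perp$ with $\|f\|_\infty\le1$. By (\ref{poinc}) there is a weak solution $u\in(L^2_1)_\perp$ of $\Delta u=f$, with $\|u\|_{L^2_1}\le C$. It remains to bound $u$ and $\nabla u$. We do this in a chart, one line bundle at a time. Let $J$ be the set of those $j\le k$ for which the monodromy of this line bundle is non-trivial.

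Let $j\in J$. Let $I(t)$ be the integral of $|u|^2$ over the Euclidean ball ${\mathbb B}_t$ of radius $t$ about a point of $\{w_j=0\}$. Apply (\ref{freq}) on the circles $|w_j|={\rm const}$, and then Caccioppoli's inequality. This gives
$$I(t)\le\frac{C_n}{M^2}\,t^2\int_{{\mathbb B}_t}|\nabla u|^2\le\frac{C_n'}{M^2}\big(I(2t)+t^{2n+4}\big).$$
The constants depend only on $n$, since the metric is within a factor $2$ of the Euclidean one. We fix $M$ so that $C_n'M^{-2}\le2^{-2n-5}$. Then $\hat I(t)=t^{-2n-4}I(t)$ satisfies $\hat I(t)\le\frac12\hat I(2t)+1$. Iterating, we get $I(t)\le Ct^{2n+4}$, uniformly for centres in a smaller chart.

Let $w$ be a point of the smaller chart. Let $\delta$ be the least of the $|w_j|$, $j\in J$, and of a fixed small number $\delta_0$. On the ball of radius $\delta/2$ about $w$ the line bundle has no monodromy. There $u$ is a function, and the cut-offs $\chi_\nu$ show that it solves $\Delta u=f$ weakly across the remaining hyperplanes. Its $L^2$ norm on this ball is at most $C\delta^{n+2}$. This follows from the bound on $I$ if $\delta<\delta_0$, and from the global bound if $\delta=\delta_0$. The scaled interior estimate now gives $|u(w)|+\delta|\nabla u(w)|\le C\delta^2$.\done

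Let $\Ha$ be the space of bounded $\tg^c$-valued $(0,1)$-forms $a$ with $da=0$. The \K identity $\db^*=-i[\Lambda,\partial]$ shows that a $\partial$-closed $(0,q)$-form is $\db^*$-closed. In particular $\Ha\subset\A$.

\begin{prop}\label{harm}
(a) We have $\A\subset L^2_1$. The space $\Ha$ is finite-dimensional, and $\|b\|_2\le C(\|\db b\|_2+\|\db^*b\|_2)$ for all $b\in\A$ orthogonal to $\Ha$.

(b) The map $a\mapsto a-a^*$ induces an isomorphism $\Ha\to H^1_{par}$.
\end{prop}
\proof (a) For compactly supported $(0,1)$-forms, the Weitzenb\"ock formula and the \K identities give
$$\|\nabla b\|_2^2\le C(\|\db b\|_2^2+\|\db^*b\|_2^2+\|b\|_2^2),\qquad\|\partial b\|_2^2=\|\db b\|_2^2+\|\db^*b\|_2^2 .$$
Applying the first relation to $(\chi_\nu-\chi_{\nu'})b$ shows that $\A\subset L^2_1$. Both relations extend to $L^2_1$. By compactness the kernel of $(\db,\db^*)$ on $L^2_1$ is finite-dimensional, and the stated inequality holds on its orthogonal complement.

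An element $a$ of this kernel is closed, so $a^*$ is a holomorphic $1$-form in $L^2$. In a chart, expand its coefficient of $dw_l$ in multivalued monomials. Square-integrability forces every exponent $e$ of $w_j$ to satisfy $e>-1$. For $j\le k$, either $e$ (if $j\ne l$) or $e+1$ (if $j=l$) is a frequency as in (\ref{freq}). In both cases $e\ge0$. So $a$ is bounded, and the kernel is $\Ha$.

(b) A bounded closed form has zero residues, because the loops $\gamma_j$ can be made short. If $a-a^*=du$, then $u$ is bounded, since the diameter is finite. Also $\Delta u=0$, so $a=0$.

Conversely, a class in $H^1_{par}$ has zero residues. It is therefore trivial on $P\cap U$ for each polydisc $P$ of a finite cover of $X$, and comes from a \v Cech cocycle of parallel sections. A partition of unity turns the cocycle into a closed form $\eta$ with $\eta$ and $\nabla\eta$ bounded. By Proposition \ref{green} we may subtract some $du$ with $u\in\Se$ and assume $d^*\eta=0$. Since $d\eta=0$, the \K identities give $\db^*\eta^{0,1}=0$, and also $\db\eta^{0,1}=0$. By (a), $\eta^{0,1}\in\Ha$.\done

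The forms $a-a^*$ are harmonic for every \K metric on $U$, and they are square-integrable for the Poincar\'e metric. So they are the $L^2$-harmonic representatives, and our $F$ is the form of \cite{BF}.

Let $\Omega$ be either $\lambda^{n-1}$ or $\omega^{n-1}$. We define a continuous positive Hermitian form on $\A$ by
$$(a,b)=i\int_UB(a\wedge b^*)\wedge\Omega .$$
For $\Omega=\lambda^{n-1}$ we have
\begin{equation}\label{F}
F(a-a^*,b-b^*)=i\big((a,b)-(b,a)\big).
\end{equation}
In other words, $F$ is $i\partial\db$ of the function $(a,a)$ on $\Ha$.

\section{Gauge group and flat connections}

An element $c\in\A$ defines the $G$-connection $\nabla+c-c^*$. Its curvature $K_c$ is in $L^2$ by Proposition \ref{harm}(a). We call $c$ {\it integrable} if $\db c+c\wedge c=0$. We call it {\it flat} if it is smooth on $U$ and $K_c=0$.

By the Leibniz rule, $\Se(\End)$ is a Banach algebra and $\A(\End)$ is a Banach bimodule over it. The map $\db:\Se(\End)\to\A(\End)$ is bounded. Let $\G^c$ be the group of invertible elements of $\Se(\End)$ with values in $G^c$, and let $\G$ be the subgroup with values in $G$. Then $\G^c$ is a complex Banach Lie group with Lie algebra $\Se$. It acts holomorphically on $\A$ by
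$$g\cdot c=gcg^{-1}-(\db g)g^{-1},$$
and this action preserves integrability. The parallel elements of $\G$ form the centralizer $Z$ of $\rho$, with Lie algebra $\az$. Those of $\G^c$ form $Z^c$, which acts linearly on $\Ha$ and preserves $Q=\{a\in\Ha:a\wedge a=0\}$.

If $c'$ is flat, we may use $\nabla+c'-c'^*$ as the base connection instead of $\nabla$. This changes $\Se$ and $\A$ only by equivalent norms, and it translates the origin of $\A$ to $c'$.

\begin{lem}\label{holo}
(a) Holonomy defines a continuous map $\hol$ from the flat elements of $\A$ to $\MB$. Its fibres are the classes of $\G$-equivalent flat elements.

(b) The flat elements in any neighbourhood of $0$ are mapped onto a neighbourhood of $[\rho]$.
\end{lem}
\proof (a) Since $c$ is bounded, its holonomy along a short loop around $D_j$ is arbitrarily close to that of $\nabla$. So it lies in the closed set $\CC_j$. Continuity is clear. An isomorphism $k$ between two flat connections $\nabla+A$ and $\nabla+A'$ of this kind satisfies $\nabla k=kA-A'k$. Hence $\nabla k$ and $\Delta k$ are bounded, and $k\in\G$.

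(b) Cover $X$ by finitely many coordinate polydiscs $P_l$, and take a smooth partition of unity $\theta_l$. The group $\pi_1(P_l\cap U)$ is generated by commuting conjugates of some of the $\gamma_j$. Commuting unitary matrices with given eigenvalues form finitely many simultaneous conjugacy classes. By Lemma \ref{rich}, the restrictions of the elements of $R$ to this group form finitely many $G$-orbits (compare \cite[Lemma 5.1]{BF}).

So for $\rho'\in R$ near $\rho$, the two restrictions are conjugate by an element of $G$ which tends to $1$ as $\rho'\to\rho$. These elements define parallel isomorphisms $\iota_l$ over $P_l\cap U$ from the flat bundle of $\rho$ to that of $\rho'$. Each $\iota_j^{-1}\iota_l$ is parallel and tends to $1$ pointwise. The convergence is uniform on ${\rm supp}\,\theta_j\cap{\rm supp}\,\theta_l\cap U$, because this set meets only finitely many components of $P_j\cap P_l\cap U$.

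Let $\varrho$ be the nearest point retraction onto $G$ from a neighbourhood of $G$ in $\End(\C^N)$. It commutes with left and right multiplication by $G$. So $\iota=\varrho(\sum\theta_l\iota_l)$ is a global isomorphism of $G$-bundles. Near ${\rm supp}\,\theta_j$ it equals $\iota_ju_j$, where
$$u_j=\varrho\Big(1+\sum_l\theta_l(\iota_j^{-1}\iota_l-1)\Big).$$
The $\theta_l$ are smooth in the charts, so $\nabla u_j$ and $\nabla^2u_j$ tend to $0$ uniformly. The pull-back by $\iota$ of the flat connection of $\rho'$ is $\nabla+u_j^{-1}\nabla u_j$. It therefore comes from a flat element of $\A$ which tends to $0$.\done

\begin{lem}\label{slice}
(a) Near $0\in\A$ there are holomorphic maps $\sigma$ to $\G^c$ and $f$ to $\Ha$, with $\sigma=1$ and $f={\rm id}$ on $\Ha$, such that for integrable $c$
$$f(c)\in Q\qquad\mbox{and}\qquad c=\sigma(c)\cdot f(c).$$

(b) If $a,a'\in\Ha$ are small enough and $g\cdot a=a'$ for some $g\in\G^c$, then $g\in Z^c$.
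\end{lem}
\proof (a) The map $(\xi,c)\mapsto\db^*(e^{-\xi}\cdot c)$ from $\Se_\perp\times\A$ to $L^\infty_\perp$ is holomorphic. Its derivative in $\xi$ at the origin is $\frac12\Delta$. By Proposition \ref{green} and the implicit function theorem, there is a holomorphic $\sigma(c)=e^{\xi(c)}$ such that $a=\sigma(c)^{-1}\cdot c$ satisfies $\db^*a=0$. Write $a=h+b$ with $h\in\Ha$ and $b\perp\Ha$, and put $f(c)=h$.

If $c$ is integrable, then
$$\db b=-h\wedge h-(h\wedge b+b\wedge h+b\wedge b).$$
The bounded $(0,2)$-form $h\wedge h$ is closed, hence $\db^*$-closed, hence orthogonal to $\db b$. Using Proposition \ref{harm}(a) and $\db^*b=0$, we get
$$\|\db b\|_2^2\le C\|a\|_\infty\|b\|_2\|\db b\|_2\le C'\|a\|_\infty\|\db b\|_2^2 .$$
For small $c$ this forces $b=0$, and then $h\wedge h=0$.

(b) We have $\db g=ga-a'g$. Write $g=g_0+g_1$ with $g_0$ parallel and $g_1\in\Se(\End)_\perp$. The form $g_0a-a'g_0$ is bounded and closed, so it is orthogonal to $\db g_1$. Thus
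$$\|\db g_1\|_2^2\le C(\|a\|_\infty+\|a'\|_\infty)\|g_1\|_2\|\db g_1\|_2 .$$
By (\ref{poinc}), $g_1=0$.\done

\section{The potential}

For $a\in\A$ and small $\xi\in\Se$, define
$$W(a,e^\xi)=\int_0^1\big(e^{t\xi}\cdot a,\ \db\xi^*\big)\,dt,\qquad\Psi(a,g)=(g\cdot a,g\cdot a)-2\re W(a,g).$$
The function $W$ is holomorphic in both variables. Both functions are invariant under simultaneous conjugation of $a$ and $g$ by $Z$.

\begin{lem}\label{psi}
The following hold for elements of $\G^c$ near $1$.

(a) $\Psi(a,g'g)=\Psi(g\cdot a,g')-2\re W(a,g)$.

(b) Along a path $g_t$, with $\xi=\dot gg^{-1}$ and $c=g\cdot a$,
$$\frac{d}{dt}\Psi(a,g_t)=-2\re\Big(i\int_UB(\xi,K_c)\wedge\Omega\Big).$$

(c) $\Psi(a,kg)=\Psi(a,g)$ for $k\in\G$, and $\Psi(a,gz)=\Psi(z\cdot a,g)$ for $z\in Z^c$.
\end{lem}
\proof Put $\ell_\xi(c)=(c,\db\xi^*)=i\int B(c\wedge\partial\xi)\wedge\Omega$. Let $v_\xi=-\db\xi-[c,\xi]$ be the infinitesimal action of $\xi$ at $c$. For fixed $a$, consider the holomorphic $1$-form $\tau$ on $\G^c$ whose value on $\dot g$ is $\ell_\xi(g\cdot a)$. On right-invariant vector fields,
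$$d\tau(\xi,\eta)=\ell_\eta(v_\xi)-\ell_\xi(v_\eta)+\ell_{[\xi,\eta]}(c).$$
The terms containing $c$ cancel, because
$$B([c,\xi]\wedge\partial\eta)-B([c,\eta]\wedge\partial\xi)=B(c\wedge\partial[\xi,\eta]).$$
What remains is $-i\int B(d\xi\wedge d\eta)\wedge\Omega$, which vanishes by Stokes' formula. So $\tau$ is closed, and $W(a,\cdot)$ is its primitive vanishing at $1$. It follows that
$$W(a,g'g)=W(g\cdot a,g')+W(a,g),$$
since both sides have the same derivative in $g'$ and agree at $g'=1$. This gives (a).

The derivative in (b) is $-2\re\big((\db\xi,c)+([c,\xi],c)+(c,\db\xi^*)\big)$. After integration by parts, the sum in parentheses becomes
$$i\int_UB\big(\xi,\ \partial c-\db c^*-[c,c^*]\big)\wedge\Omega .$$
The second argument of $B$ is the $(1,1)$-part of $K_c$. This proves (b).

If $\xi$ has values in $\tg$, the integral in (b) is real, which gives the first half of (c). The second half follows from (a), since $W(a,e^\zeta)=0$ for parallel $\zeta$.\done

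Let $\mu(c)=-i\Lambda K_c$, a section of $i\tg$. It equals $\db^*c+(\db^*c)^*$ plus a pointwise quadratic expression in $c$. So $\mu:\A\to L^\infty$ is real-analytic. For $\Omega=\omega^{n-1}$, the derivative in Lemma \ref{psi}(b) is a negative constant times $\re\langle\xi,\mu(c)\rangle_{L^2}$.

For $a\in\Ha$ and Hermitian $s\in\Se_\perp$, the derivative of $\mu(e^s\cdot a)$ at the origin is $-\Delta$ in $s$ and zero in $a$. By Proposition \ref{green}, for small $a$ there is a unique small Hermitian $s(a)\in\Se_\perp$ such that
$$c(a):=e^{s(a)}\cdot a\qquad\mbox{satisfies}\qquad\mu(c(a))\in i\az .$$
The map $s$ is real-analytic and $Z$-equivariant, and $s(a)=O(\|a\|^2)$. Since $da=0$, we have
\begin{equation}\label{curv}
K^{1,1}_{e^s\cdot a}=-2\,\frac{\sinh({\rm ad}\,s)}{{\rm ad}\,s}\,\partial\db s+T,
\end{equation}
where $T$ is a smooth function of $(s,\nabla s,a)$ and is quadratic in $(\nabla s,a)$. So the equation for $s(a)$ is elliptic, and $s(a)$ is smooth on $U$.

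\begin{lem}\label{cw}
If $a\in Q$ is small and $\mu(c(a))=0$, then $c(a)$ is flat.
\end{lem}
\proof The curvature $K$ is of type $(1,1)$ and $\Lambda K=0$. This suffices if $n=1$. For $n\ge2$, the form $B(K\wedge K)\wedge\omega^{n-2}$ is a negative multiple of $|K|^2\omega^n$. It is the differential of the Chern-Simons form times $\omega^{n-2}$, which is in $L^2$. Stokes' formula gives $K=0$.\done

Put $\psi(a)=\Psi(a,e^{s(a)})$. This function is real-analytic and $Z$-invariant, and by Lemma \ref{psi}(b)
\begin{equation}\label{taylor}
\psi(a)=(a,a)+O(\|a\|^3).
\end{equation}
We cut off the remainder outside a small ball. This extends $\psi$, unchanged near $0$, to a smooth $Z$-invariant strictly plurisubharmonic exhaustion of $\Ha$.

Let $p:Q\to Y=Q/\!/Z^c$ be the quotient, with its reduced structure. We use the following analytic form of the Kempf-Ness theorem, due to Heinzner, Huckleberry and Loose \cite{H,HHL}; see also \cite{HH}.

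\begin{Th}\label{kn}
Let $\psi$ be any smooth $Z$-invariant strictly plurisubharmonic exhaustion of $\Ha$. Let $Q_\psi$ be the set of points of $Q$ at which $\psi$ is critical along the $Z^c$-orbit.

(a) The map $Q_\psi/Z\to Y$ is a homeomorphism. The $Z$-orbit in $Q_\psi$ over $y\in Y$ lies in the closure of every $Z^c$-orbit in $p^{-1}(y)$.

(b) The function $\phi$ on $Y$ induced by $\psi|_{Q_\psi}$ is continuous and plurisubharmonic.

(c) A function on an open subset of $Y$ is holomorphic if and only if its pull-back to $Q$ is. A $Z$-invariant holomorphic germ at $0\in\Ha$ restricts on $Q$ to the pull-back of a holomorphic germ at $p(0)$.
\end{Th}

The function $\phi$ is in fact strictly plurisubharmonic. To see this, embed $Y$ by invariant polynomials $y_1,\dots,y_l$. Let $\chi$ be an invariant bump function equal to $1$ on a large ball. For small $\varepsilon$ the theorem applies to $\psi-\varepsilon\chi\sum|y_j|^2$, and on that ball this function has the same critical set as $\psi$. So $\phi-\varepsilon\sum|y_j|^2$ is plurisubharmonic near any given point.

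\begin{prop}\label{flatset}
For both choices of $\Omega$, the set $Q_\psi$ coincides near $0$ with
$$Q_0=\{a\in Q\ \mbox{small}:\ c(a)\mbox{ is flat}\}.$$
\end{prop}
\proof Let $\zeta\in i\az$. By Lemma \ref{psi}(c),
$$\psi(e^{t\zeta}\cdot a)=\Psi(a,g_t),\qquad g_t=e^{s(e^{t\zeta}\cdot a)}e^{t\zeta}.$$
At $t=0$ we have $\dot gg^{-1}=\zeta+O(\|a\|^2\|\zeta\|)$. By Lemma \ref{psi}(b), $Q_0\subset Q_\psi$ for both choices of $\Omega$.

Let $\Omega=\omega^{n-1}$ and let $a\in Q_\psi$ be small. Taking $\zeta=\mu(c(a))$ gives $(1+O(\|a\|^2))\|\zeta\|_2^2=0$. So $a\in Q_0$ by Lemma \ref{cw}.

By Theorem \ref{kn}(a), $Q_0$ therefore meets every fibre of $p$ near $p(0)$. For $\Omega=\lambda^{n-1}$ the set $Q_\psi$ contains $Q_0$, and it has only one $Z$-orbit in each fibre. So the two sets agree near $0$.\done

From now on $\Omega=\lambda^{n-1}$.

\section{The complex structure}

By Proposition \ref{flatset} we can define a continuous map from a neighbourhood of $p(0)\in Y$ to $\MB$ by
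$$\Theta(p(a))=\hol(c(a)),\qquad a\in Q_0 .$$

\begin{lem}\label{key}
There is an $\varepsilon>0$ with the following property. If $a\in Q$ and $g\in\G^c$ satisfy $\|a\|<\varepsilon$ and $\|g-1\|<\varepsilon$, and if $g\cdot a$ is flat, then
$$\hol(g\cdot a)=\Theta(p(a)),\qquad\Psi(a,g)=\phi(p(a)).$$
\end{lem}
\proof By the inverse function theorem, $g=ke^se^\zeta$ with $k\in\G$ near $1$, with $s\in\Se_\perp$ small and Hermitian, and with $\zeta\in i\az$ small. Put $a_1=e^\zeta\cdot a\in Q$. Then $e^s\cdot a_1=k^{-1}\cdot(g\cdot a)$ has zero curvature. By uniqueness, $s=s(a_1)$. Hence $a_1\in Q_0$ and $g\cdot a=k\cdot c(a_1)$. Finally, $p(a_1)=p(a)$, and $\Psi(a,g)=\psi(a_1)$ by Lemma \ref{psi}(c).\done

\begin{prop}\label{homeo}
The map $\Theta$ is a homeomorphism from a neighbourhood of $p(0)$ onto a neighbourhood of $[\rho]$.
\end{prop}
\proof Suppose that $a,a'\in Q_0$ and $\hol(c(a))=\hol(c(a'))$. By Lemma \ref{holo}(a), $a$ and $a'$ are $\G^c$-equivalent. By Lemma \ref{slice}(b), $p(a)=p(a')$. So $\Theta$ is injective.

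By Lemma \ref{holo}(b), every point near $[\rho]$ is $\hol(c)$ for a small flat $c$. We have $c=\sigma(c)\cdot f(c)$, so $\hol(c)=\Theta(p(f(c)))$ by Lemma \ref{key}. Hence $\Theta$ maps a small compact neighbourhood of $p(0)$ homeomorphically onto a neighbourhood of $[\rho]$.\done

Fix a ball $O$ about $0\in\A$, so small that Lemma \ref{slice}(b) applies to the points of $f(O)$, and that $\|f\|<\varepsilon$ and $\|\sigma-1\|<\varepsilon$ on $O$. For integrable $c\in O$ put
$$q(c)=\Theta(p(f(c))).$$
The map $q$ is continuous and has three properties.

(i) It takes equal values at $\G^c$-equivalent points of $O$. This is Lemma \ref{slice}(b).

(ii) It equals $\hol$ at flat points. This is Lemma \ref{key}.

(iii) The closure of the orbit $\G^c\cdot c$ contains a flat point $c_\infty$ which tends to $0$ as $c\to0$. Indeed, by Theorem \ref{kn}(a) we can take $c_\infty=c(a)$, where $a\in Q_0$ lies over $p(f(c))$.

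Call a function on the integrable locus {\it holomorphic} at a point if near that point it is the restriction of a holomorphic function on an open subset of $\A$. We define a function $u$ on $\MB$ to be {\it holomorphic at $[\rho]$} if $u\circ q$ is holomorphic at $0$. This depends only on $[\rho]$, because our constructions commute with isomorphisms of flat bundles.

Choose an open neighbourhood $Y_0$ of $p(0)$ which $\Theta$ maps homeomorphically onto an open set. Take it so small that $a\in O$ and $c(a)\in O$ for every $a\in Q_0$ lying over $Y_0$.

\begin{prop}\label{chart}
Let $y\in Y_0$. A function $u$ is holomorphic at $\Theta(y)$ if and only if $u\circ\Theta$ is holomorphic at $y$.
\end{prop}
\proof Write $y=p(a_1)$ with $a_1\in Q_0$, and put $c'=c(a_1)$. Take $c'$ as a new base connection, and mark the resulting objects with a prime. We regard $q'$ as a map defined near $c'\in\A$.

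Let $c$ be integrable and close to $c'$. By (iii) for the new base, the orbit of $c$ has in its closure a flat point $c_\infty$ close to $c'$. By (i), (ii) and continuity, both $q(c)$ and $q'(c)$ equal $\hol(c_\infty)$. So $q=q'$ near $c'$. Thus $u$ is holomorphic at $\Theta(y)$ exactly when $u\circ q$ is holomorphic at $c'$.

Since $c'=e^{s(a_1)}\cdot a_1$, property (i) shows that this holds exactly when $u\circ q$ is holomorphic at $a_1$. The map $f$ is holomorphic, sends integrable points to $Q$, and is the identity on $Q$. So the condition says that $u\circ\Theta\circ p$ is holomorphic on a neighbourhood $V$ of $a_1$ in $Q$.

By Theorem \ref{kn}(a), the set $Z^c\cdot V$ contains the inverse image of a neighbourhood of $y$. The function $u\circ\Theta\circ p$ is invariant. Theorem \ref{kn}(c) now completes the proof.\done

So $\MB$ is a reduced complex space and each $\Theta|_{Y_0}$ is an open embedding. This proves Theorem \ref{main}(a), except for independence of the auxiliary choices, which is shown in Section 8.

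\section{The $2$-form is K\"{a}hler}

\begin{prop}\label{glue}
The functions $\phi\circ\Theta^{-1}$ form a \K structure on $\MB$.
\end{prop}
\proof They are continuous and strictly plurisubharmonic. We keep the notation of the last proof. It suffices to show that near $\Theta(y)$ the function $\phi\circ\Theta^{-1}-\phi'\circ\Theta'^{-1}$ is the real part of a holomorphic function. Indeed, any two potentials can then be compared at a common point through the chart centred at that point.

Curvature does not depend on the choice of base connection. So by Lemma \ref{psi}(b), the difference $\Psi(c'+a,g)-\Psi'(a,g)$ is independent of $g$. Taking $g=1$ gives
\begin{equation}\label{base}
\Psi(c'+a,g)=\Psi'(a,g)+(c',c')+2\re(a,c').
\end{equation}
Let $a\in Q_0'$ be small, and put $c=c'+a$ and $g=e^{s'(a)}$. Then $c\in O$ is integrable. The element $g\cdot c=g\sigma(c)\cdot f(c)$ is flat, with holonomy $x=\Theta'(p'(a))$. For small $a$ we have $\|g\sigma(c)-1\|<\varepsilon$. So Lemmas \ref{key} and \ref{psi}(a) give
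$$\phi(\Theta^{-1}x)=\Psi(f(c),g\sigma(c))=\Psi(c,g)-2\re W(f(c),\sigma(c)).$$
By (\ref{base}),
$$\phi(\Theta^{-1}x)-\phi'(\Theta'^{-1}x)=\re h(a),$$
where
$$h(a)=(c',c')+2(a,c')-2W\big(f(c'+a),\sigma(c'+a)\big).$$
The function $h$ is holomorphic near $0\in\Ha'$. The left-hand side is a $Z'$-invariant function of $a\in Q'_0$. So the identity on $Q_0'$ persists when we average $h$ over $Z'$. By Theorem \ref{kn}(c) the average descends to a holomorphic germ on $Y'$. Since $Q_0'$ covers a neighbourhood of $p'(0)$, the claim follows.\done

\noindent{\it Proof of Theorem \ref{main}(b) and (c).} Near $0$ the set $Q_0$ is real-analytic, and the graph of $\phi$ is its image under the analytic map $(p,\psi)$. So $\phi$ is continuous and subanalytic. By the \L ojasiewicz inequality \cite{BM} it is H\"older continuous.

Next we describe the stratum through $[\rho]$. For $a\in Q_0$, the centralizer of the holonomy of $c(a)$ is the stabilizer of $c(a)$ in $\G$. By Lemma \ref{slice}(b), conjugation by $e^{s(a)}$ embeds it in the stabilizer of $a$ in $Z^c$. If it is isomorphic to $Z$, then its image is a maximal compact subgroup of $Z^c$. This subgroup is Zariski dense, so $Z^c$ fixes $a$.

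Conversely, let $a\in Q$ be small and fixed by $Z$. Its $Z^c$-orbit is a point, so $a\in Q_0$. The stabilizer of $c(a)$ contains $Z$ and embeds in $Z^c$, so it equals $Z$.

Hence near $[\rho]$ the stratum is the image of the cone $Q^Z$ of fixed points. The map $p$ embeds this cone as a closed subspace of $Y$, and on it $\phi$ is the real-analytic function $\psi$. The derivative of $a\mapsto c(a)$ at $0$ is the inclusion $\Ha\subset\A$. So the tangent space of the stratum at $[\rho]$ is a complex subspace of $\Ha=H^1_{par}$. By (\ref{taylor}) and (\ref{F}), $i\partial\db\psi$ equals $F$ on it. Every point is the centre of a chart, so (b) follows from Proposition \ref{glue}.

Varouchas \cite[Theorem 1]{V} proved that a system of continuous strictly plurisubharmonic functions with pluriharmonic differences can be replaced by a system of smooth strictly plurisubharmonic functions with the same differences. This gives (c).\done

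\noindent{\it Proof of Corollary \ref{conj}.} For an irreducible representation in $U(N)$, the group $Z$ consists of scalars and acts trivially on $\Ha$. So $\MN$ is an open stratum, modelled on $Q$. In the setting of \cite{BF} it is a manifold of dimension $\dim_\R\Ha$. Invariance of domain then forces $Q=\Ha$. The map $\Theta$ is smooth, with invertible derivative at $0$. So $\MN$ is a complex manifold with \K form $F$.\done

\noindent{\bf Remark.} Take an elliptic curve $X$, with $D$ empty, $G=SU(2)$ and $\rho$ trivial. Then $Q={\mathfrak{sl}}_2(\C)$, and $Y=\C$ has the coordinate $y=\det a$. A diagonal $a$ is already flat, so $\phi$ is a positive multiple of $|y|$. Thus the potentials of $F$ need not be differentiable, even when the complex space $\MB$ is smooth.

\section{Naturality and the projective case}

\begin{prop}\label{nat}
The complex structure on $\MB$ is independent of all auxiliary choices. Let $h:X_1\to X$ be a holomorphic map of compact \K manifolds with simple normal crossing divisors, such that $h(U_1)\subset U$. Let $\varphi:G\to G_1$ be a homomorphism of compact Lie groups. Then $[\rho]\mapsto[\varphi\circ\rho\circ h_*]$ is a holomorphic map from $\MB$ to the disjoint union of the moduli spaces for $(U_1,G_1)$.
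\end{prop}
\proof Use on $X_1$ a cone metric $\omega_1$ of order $m_1\ge m$. The pull-back of a local equation of a component of $D$ is a unit times a monomial. Hence $h^*\omega\le C\omega_1$. So $L=\varphi_*h^*$ is a linear map $\Ha\to\Ha_1$. It sends $Q$ to $Q_1$ and is equivariant for the map of centralizers. It therefore induces a holomorphic map $Y\to Y_1$.

For $a\in Q_0$, equation (\ref{curv}) shows that the whole form $\partial\db s(a)$ is bounded and tends to $0$ with $a$. So $Ls(a)$ is small in $\Se_1$. The element $e^{Ls(a)}\cdot La=Lc(a)$ is flat. By Lemma \ref{key} its holonomy is $\Theta_1(p_1(La))$. Thus in the charts our map is the holomorphic map $Y\to Y_1$.

Now take $\varphi={\rm id}$, and let $h$ be the identity or a modification which is an isomorphism over $U$. By Lemma \ref{res} and Proposition \ref{harm}(b), $L$ is bijective. So the two charts coincide. Any two systems of choices are dominated by a third, and the first assertion follows.\done

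\noindent{\it Proof of Theorem \ref{proj}.} As in \cite{BF}, we pass to a curve. We may assume that $X$ is smooth and projective. By the Lefschetz theorem there is a smooth curve $C\subset X$ such that $\pi_1(C\cap U)\to\pi_1(U)$ is onto \cite[Lemma 8.1]{BF}. Replace $C$ by a double cover branched at six points of $U$. This keeps the surjectivity and makes the genus at least $2$.

By Proposition \ref{nat}, we obtain a holomorphic map from $\MB$ to a finite union of moduli spaces for the punctured curve and the group $U(N)$. It has finite fibres by Lemma \ref{rich}. Mehta and Seshadri \cite{MS} give a bijection from each of these moduli spaces to a projective variety, the moduli space of semistable parabolic bundles of the corresponding type. The parabolic structure is defined by the growth of holomorphic sections in the flat metric. We check that this bijection is holomorphic for our complex structure.

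On a curve $Q=\Ha$, and for $a\in\Ha$ the complex connection $\nabla+a$ is flat. Near a puncture the radii have finite length and $a$ is bounded. Comparing parallel transports along the radii, starting from the puncture, gives a gauge transformation from $\nabla+a$ to $\nabla$. It is bounded, has bounded inverse, and depends holomorphically on $a$. So the operators $\db+a$ define a holomorphic family of parabolic bundles over $\Ha$. These bundles are semistable for small $a$, since semistability is open.

The classifying map of this family is holomorphic and $Z$-invariant. By Theorem \ref{kn}(c) it descends to $Y$ near $p(0)$. Elements of $\G^c$ preserve growth conditions. So for $a\in Q_0$ the parabolic bundle of $a$ is that of the flat unitary connection $c(a)$. Hence the descended map is the Mehta-Seshadri bijection composed with $\Theta$.

Thus the compact complex space $\MB$ has a finite holomorphic map to a projective variety. The pull-back of an ample line bundle is ample, so $\MB$ is projective.\done

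\end{document}
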